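\documentclass[a4paper,12pt]{amsart}
\usepackage{amssymb}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cL}{\mathcal L}
\newcommand{\cC}{\mathcal C}
\newcommand{\e}{{\rm e}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\title[Short proofs for a 2D semilinear heat equation]{Short proofs of well posedness and non uniqueness for a 2D semilinear heat equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give elementary proofs of the two main theorems stated by Ibrahim, Jrad, Majdoub and Saanouni for the equation $\partial_tu-\Delta u=\pm u(\e^{u^2}-1)$ in two dimensions. First, existence and unconditional uniqueness in $H^1(\R^2)$ follow from one Lipschitz estimate, and global existence and blow-up from short energy arguments. Next, we prove non uniqueness on the unit disc for a continuum of data in the Orlicz space. A Pohozaev identity shows that every radial stationary solution with small non-zero boundary slope is singular at the origin. If $Q$ is a positive one, then $Q-t\,\mathbf 1_{\{|x|^2<t\}}$ is a supersolution of the integral equation for small $t$. This produces a second solution with datum $Q$, which is global and bounded for positive times.
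\end{abstract}

\maketitle

\section{Introduction}

Consider the semilinear heat equation $\partial_tu=\Delta u+f(u)$ in dimension $d$, with an unbounded initial datum. For $f(u)=|u|^{\gamma-1}u$ and data in $L^q$, the theory depends on the position of $q$ with respect to $q_c=d(\gamma-1)/2$.

\medskip
{\sc The subcritical case $q>q_c$.} Local solutions were constructed by Weissler \cite{W}. Brezis and Cazenave \cite{BC} showed that they are unique in $\cC([0,T];L^q)$ when $q\geq\gamma$.

\medskip
{\sc The critical case $q=q_c>1$.} The same is true when $q>\gamma$. When $q=\gamma=d/(d-2)$, Ni and Sacks \cite{NS} disproved uniqueness in a ball. They took a singular stationary solution as datum, and observed that it also generates a solution which becomes bounded at once. See \cite{T} for the whole space, and \cite{GV,HM} for stronger nonlinearities in dimension $d\geq3$.

\medskip
In two dimensions the exponent $d/(d-2)$ is infinite. This led Ibrahim, Jrad, Majdoub and Saanouni \cite{IJMS} to the problem
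\begin{equation}\label{plane}
\partial_tu-\Delta u=f(u):=\pm u(\e^{u^2}-1)\quad\mbox{in }\R^2,\qquad u(0)=u_0.
\end{equation}
They stated two theorems: \eqref{plane} is well posed in $H^1(\R^2)$, whereas on the unit disc uniqueness fails for infinitely many data in the Orlicz space.

Their proof of the first theorem uses two fixed point arguments, a duality argument for uniqueness, and a De Giorgi iteration. The local theory was later extended to the closure of $\cC_c^\infty$ in the Orlicz space \cite{IRT1,MT}. Their proof of the second theorem relies on a smallness property which singular solutions do not have (see Remark \ref{small}), and the abstract of the published version \cite{IJMS2} announces only the first.

Non uniqueness in two dimensions has since been established in related settings. Ioku, Ruf and Terraneo \cite{IRT2} treated a nonlinearity which admits an explicit singular solution. Ibrahim, Kikuchi, Nakanishi and Wei \cite{IKNW} constructed a singular solution of $-\Delta Q=Q(\e^{Q^2}-1)$ on some disc, and proved non uniqueness on $\R^2$ after adding a mass term. The closest work is that of Fujishima, Ioku, Ruf and Terraneo \cite{FIRT}, which covers a wide class of nonlinearities on a disc. In \cite{IKNW,FIRT} the singular solution comes from a contraction argument around a precise asymptotic profile. This gives one singular solution, on a disc whose radius is not prescribed. The asymptotics are then used again to build the regular solution. In \cite{IRT2,FIRT} this goes through a Cole--Hopf type transformation and an auxiliary cubic heat equation in Lorentz spaces.

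The purpose of this paper is to prove both theorems of \cite{IJMS} by simpler means. For the first, it is enough to see that $f:H^1\to L^2$ is locally Lipschitz. For the second, we need no asymptotic profile, contraction argument or auxiliary evolution equation. Writing $Q(x)=y(\log\frac1{|x|})$, we obtain from a Pohozaev identity the inequality
$$
y\,y'\geq\delta>0\quad\mbox{near infinity}.
$$
It shows in turn that $Q$ is singular, that an explicit function below $Q$ is a supersolution, and that the resulting solution is bounded. We know of no earlier complete proof on the unit disc for infinitely many data. On the other hand, we do not recover the asymptotics of \cite{IKNW,FIRT} or the generality of \cite{FIRT}.

Several ingredients are classical. The use of a singular stationary solution is due to \cite{NS}, and the shooting problem \eqref{ode} is the one considered in \cite{IJMS}. Pohozaev functionals like our $P$ are standard for Emden--Fowler equations; see Atkinson and Peletier \cite{AP}. For monotone iteration from an integral supersolution, see Robinson and Sier\.z\c{e}ga \cite{RS}; it is also used in \cite{IRT2,FIRT}. The difference $Q-u$ leaves zero because its source is not Lipschitz, in the spirit of Fujita and Watanabe \cite{FW}. In the $H^1$ theory, the splitting into a bounded and a small function is taken from \cite{IJMS}, and the fixed point scheme is the usual one \cite{H}. The blow-up argument is Levine's \cite{L}, in a known first order form (see for example \cite{PPS}).

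Section 2 contains the statements and Section 3 the standard facts that we use. The two theorems are proved in Sections 4 and 5, which are independent of each other. We write $\|\cdot\|_p$ for the $L^p$ norm in space, and $B_R$ for the disc of radius $R$ centered at the origin.

\section{Main results}

We begin with the $H^1$ theory, where \eqref{plane} is understood in the sense of distributions. Set
$$
F(v):=\int_0^vf(w)\,dw,\qquad J(u):=\frac12\|\nabla u\|_2^2-\int_{\R^2}F(u)\,dx.
$$
The following is Theorem 2.1 of \cite{IJMS}.

\begin{thm}\label{H1}
Let $u_0\in H^1(\R^2)$.
\begin{enumerate}
\item[1)] For some $T>0$, problem \eqref{plane} has a solution in $\cC([0,T];H^1)$. For every $T>0$, it has at most one solution in this class.
\item[2)] If $f(u)=-u(\e^{u^2}-1)$, the solution exists for all $t\geq0$.
\item[3)] If $f(u)=u(\e^{u^2}-1)$, $u_0\neq0$ and $J(u_0)\leq0$, then the maximal existence time $T^*$ is finite, and $\limsup_{t\to T^*}\|u(t)\|_\infty=\infty$.
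\end{enumerate}
\end{thm}

Next, let $\cL(B_1)$ be the Orlicz space of functions with finite norm
$$
\|u\|_{\cL}:=\inf\Big\{\lambda>0:\ \int_{B_1}\big(\e^{u^2/\lambda^2}-1\big)\,dx\leq1\Big\}.
$$
It is contained in $L^p(B_1)$ for all $p<\infty$. With $f(u)=u(\e^{u^2}-1)$, consider
\begin{equation}\label{disc}
\partial_tu=\Delta u+f(u)\ \mbox{ in }B_1,\qquad u=0\ \mbox{ on }\partial B_1,\qquad u(0)=u_0.
\end{equation}
By a global solution of \eqref{disc} we mean a function $u$ which belongs to $\cC([0,\infty);L^p)$ for all $1\leq p<\infty$, such that $\|u(t)\|_{\cL}$ and $\|f(u(t))\|_1$ are bounded and
\begin{equation}\label{mild}
u(t)=\e^{t\Delta}u_0+\int_0^t\e^{(t-\tau)\Delta}f(u(\tau))\,d\tau,\qquad t\geq0.
\end{equation}
Here $\e^{t\Delta}$ is the Dirichlet heat semigroup. Such a function solves the equation in the sense of distributions on the whole disc. The next result contains Theorem 2.3 of \cite{IJMS}.

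\begin{thm}\label{Orlicz}
There are $\alpha_0>0$ and distinct positive radial functions $Q^\alpha\in\cL(B_1)$, $0<\alpha<\alpha_0$, such that \eqref{disc} with $u_0=Q^\alpha$ has at least two global solutions. One is $Q^\alpha$ itself, which is unbounded. The other satisfies $0\leq u\leq Q^\alpha$ and is bounded on $[t_0,\infty)\times B_1$ for every $t_0>0$.
\end{thm}

The class $L^\infty_t\cL$ is the one used in \cite[Section 5]{IJMS}. The second solution cannot be continuous at $t=0$ for the norm of $\cL$; see Remark \ref{small}.

\section{Background material}

We use the embedding $H^1(\R^2)\subset L^4(\R^2)$ and a non-sharp case of the Moser--Trudinger inequality \cite{AT}:
\begin{equation}\label{MTI}
\int_{\R^2}\big(\e^{4w^2}-1\big)\,dx\leq C\qquad\mbox{whenever }\|w\|_{H^1}\leq1.
\end{equation}

The following facts about the linear equation on $\R^2$ are standard consequences of Plancherel's theorem. We have $\|\e^{t\Delta}\varphi\|_\infty\leq t^{-1/2}\|\varphi\|_2$ and $\|\e^{t\Delta}\varphi\|_{H^1}\leq(1+t^{-1/2})\|\varphi\|_2$. Hence
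\begin{equation}\label{smooth}
\Big\|\int_0^t\e^{(t-\tau)\Delta}g(\tau)\,d\tau\Big\|_{H^1}\leq3\sqrt t\,\sup_{\tau\leq t}\|g(\tau)\|_2,\qquad t\leq1.
\end{equation}
If $u_0\in H^1$ and $g\in L^2(0,T;L^2)$, then Duhamel's formula gives the unique solution $u\in\cC([0,T];H^1)$ of $\partial_tu-\Delta u=g$, $u(0)=u_0$. Moreover $\partial_tu,\Delta u\in L^2(0,T;L^2)$, and $\|\nabla u\|_2^2$ is absolutely continuous with derivative $-2\int\Delta u\,\partial_tu$.

Next, let $G(t,x,z)$ be the Dirichlet heat kernel of $B_1$ (see for example \cite{D,QS}). It is continuous, positive, symmetric in $(x,z)$, and at most $(4\pi t)^{-1}$. It defines a strongly continuous contraction semigroup on $L^1$. Dirichlet heat kernels increase with the domain, and $\int_0^\infty G\,dt$ is the Green function. We need two consequences.

\begin{lem}
There is $c>0$ such that, for $0<t\leq\frac14$,
\begin{equation}\label{kernel}
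G(\sigma,x,z)\geq\frac ct\qquad\mbox{if }\ \frac t2\leq\sigma\leq t\ \mbox{ and }\ |x|,|z|\leq\sqrt t.
\end{equation}
Moreover, for every radial $g\geq0$ and every $x\in B_1$,
\begin{equation}\label{green}
\int_0^\infty\e^{t\Delta}g(x)\,dt\leq\frac1{2\pi}\int_{B_1}g(z)\log\frac1{|z|}\,dz.
\end{equation}
\end{lem}

\begin{proof}
Let $R=2\sqrt t\leq1$. Then $G$ dominates the kernel of $B_R$, which is $R^{-2}G(\sigma/R^2,x/R,z/R)$. The last argument lies in the compact set $[\frac18,\frac14]\times\overline B_{1/2}\times\overline B_{1/2}$, where $G$ has a positive minimum. This proves \eqref{kernel}. The mean of the Green function over the circle $|z|=\rho$ is $\frac1{2\pi}\log\frac1{\max(|x|,\rho)}$, which gives \eqref{green}.
\end{proof}

We end with two inequalities for the focusing nonlinearity.

\begin{lem}
Let $f(v)=v(\e^{v^2}-1)$, so that $2F(v)=\e^{v^2}-1-v^2$. Then
\begin{gather}
4F(v)\leq vf(v)\leq(2v^2+4)F(v),\qquad v\in\R,\label{fF}\\
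f(v-m)\leq\e^{-mv}f(v),\qquad 0\leq m\leq v.\label{shift}
\end{gather}
\end{lem}

\begin{proof}
Comparing power series gives $4F\leq vf$ and $v^4\leq4F$. Since $vf=2v^2F+v^4$, we get \eqref{fF}. For \eqref{shift}, note that $\e^{-v^2}f(v)$ increases on $[0,\infty)$ and that $(v-m)^2-v^2\leq-mv$.
\end{proof}

\section{The $H^1$ theory: proof of Theorem \ref{H1}}

\subsection{Local existence and uniqueness}

\begin{lem}\label{lip}
The map $v\mapsto f(v)$ sends $H^1(\R^2)$ into $L^2(\R^2)$, and it is Lipschitz on every closed ball of radius $\frac14$.
\end{lem}

\begin{proof}
Choose $b\in\cC_c^\infty$ within distance $\frac14$ of the center. Each $v$ in the ball is $b+w$ with $\|2w\|_{H^1}\leq1$. Since $(\e^{4w^2}-1)^4\leq\e^{4(2w)^2}-1$, inequality \eqref{MTI} gives, for all $h\in H^1$,
$$
\|h\,\e^{2v^2}\|_2\leq\e^{4\|b\|_\infty^2}\big(\|h\|_2+\|h\|_4\|\e^{4w^2}-1\|_4\big)\leq C_b\|h\|_{H^1}.
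$$
Now $|f(v)|\leq|v|\e^{2v^2}$, and the bound $|f'(v)|\leq2\e^{2v^2}$ implies
$$
|f(v_1)-f(v_2)|\leq2|v_1-v_2|\big(\e^{2v_1^2}+\e^{2v_2^2}\big).
$$
It remains to take $h=v$ and $h=v_1-v_2$.
\end{proof}

Thus $f(u)\in\cC([0,T];L^2)$ for every $u\in\cC([0,T];H^1)$. By Section 3, such a $u$ solves \eqref{plane} if and only if it is a fixed point of
$$
\Psi(u)(t):=\e^{t\Delta}u_0+\int_0^t\e^{(t-\tau)\Delta}f(u(\tau))\,d\tau.
$$
Let $\mathcal B\subset H^1$ be the closed ball of radius $\frac14$ about $u_0$, and let $L$ be the Lipschitz constant of $f$ on $\mathcal B$. For $T\leq1$, estimate \eqref{smooth} shows that $\Psi$ has Lipschitz constant at most $3L\sqrt T$ on $\cC([0,T];\mathcal B)$, and that on this set
$$
\|\Psi(u)(t)-u_0\|_{H^1}\leq\|\e^{t\Delta}u_0-u_0\|_{H^1}+3\sqrt T\big(\|f(u_0)\|_2+L\big).
$$
So $\Psi$ is a contraction of $\cC([0,T];\mathcal B)$ for all small $T$, and a solution exists.

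Any two solutions in $\cC([0,T];H^1)$ with datum $u_0$ stay in $\mathcal B$ for a short time, and hence agree for a short time. Applying this at the right endpoint of the largest interval $[0,t_0]$ on which they agree, we find $t_0=T$. This proves 1).

Let $u$ be the maximal solution, defined on $[0,T^*)$. We claim that
\begin{equation}\label{criterion}
T^*<\infty\quad\Longrightarrow\quad\limsup_{t\to T^*}\|u(t)\|_\infty=\infty.
\end{equation}
Otherwise $|f(u)|\leq C|u|$ near $T^*$, so $\frac d{dt}\|u\|_2^2\leq2C\|u\|_2^2$ there, and $f(u)\in L^\infty(0,T^*;L^2)$. Duhamel's formula then extends $u$ to an element of $\cC([0,T^*];H^1)$, and 1) continues it beyond $T^*$, a contradiction.

\subsection{Global existence}
Let $f(u)=-u(\e^{u^2}-1)$, and set $w:=(u-\e^{t\Delta}|u_0|)_+$. Where $w>0$ we have $u>0$, and so $f(u)<0$. The regularity recalled in Section 3 allows us to compute
$$
\frac12\frac d{dt}\|w\|_2^2=-\|\nabla w\|_2^2+\int_{\R^2}f(u)w\,dx\leq0.
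$$
As $w(0)=0$, we get $w=0$. The same argument applies to $-u$. Hence $|u(t)|\leq\e^{t\Delta}|u_0|\leq t^{-1/2}\|u_0\|_2$, and 2) follows from \eqref{criterion}.

\subsection{Finite time blow-up}
Under the assumptions of 3), suppose that $T^*=\infty$. Set $N:=\|u\|_2^2$ and $K:=-J(u)$. Since $f(u)$ and $\partial_tu$ belong to $L^2(0,T;L^2)$ for all $T$, the function $K$ is locally absolutely continuous, with
$$
K'=\int_{\R^2}(\Delta u+f(u))\,\partial_tu\,dx=\|\partial_tu\|_2^2.
$$
In particular $K\geq K(0)\geq0$. The function $N$ is $\cC^1$, and by \eqref{fF},
$$
N'=-2\|\nabla u\|_2^2+2\int_{\R^2}uf(u)\,dx\geq2\|\nabla u\|_2^2+8K.
$$
Thus $N\geq N(0)>0$ and $N'(0)>0$. So $u$ is not constant on $[0,1]$, which means that $K(1)>0$. By the Cauchy--Schwarz inequality,
$$
NK'\geq(N'/2)^2\geq2KN',
$$
so $K/N^2$ is nondecreasing. For $t\geq1$ we obtain
$$
-(1/N)'\geq8K/N^2\geq8K(1)/N(1)^2>0,
$$
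which is impossible because $1/N$ stays positive. Together with \eqref{criterion}, this proves 3).\qed

\section{The problem in Orlicz space: proof of Theorem \ref{Orlicz}}

In this section $f(v)=v(\e^{v^2}-1)$. We first construct the singular stationary solutions. We then find a second solution below each of them, and finally show that it is bounded for positive times.

\subsection{Singular stationary solutions}
For $Q(x)=y(s)$ with $s=\log\frac1{|x|}$, the equation $-\Delta Q=f(Q)$ with zero boundary value leads to
\begin{equation}\label{ode}
-y''=\e^{-2s}f(y),\qquad y(0)=0,\quad y'(0)=\alpha.
\end{equation}

\begin{prop}\label{shoot}
For every sufficiently small $\alpha>0$, the solution of \eqref{ode} exists on $[0,\infty)$ and is increasing. It satisfies $y^2\leq1+2s$ and $y'(s)\to0$ as $s\to\infty$. Moreover, there are $S,\delta>0$ such that
\begin{equation}\label{key}
y\,y'\geq\delta,\quad\mbox{and hence}\quad y^2\geq2\delta(s-S),\qquad\mbox{for }s\geq S.
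\end{equation}
\end{prop}

\begin{proof}
Set
$$
E:=\tfrac12(y')^2+\e^{-2s}F(y),\qquad P:=yy'-2sE.
$$
Since $E'=-2\e^{-2s}F(y)\leq0$, we have $0\leq E\leq\alpha^2/2$. So $|y'|\leq\alpha$, the solution is global, and $2F(y)\leq\alpha^2\e^{2s}$. Note that $2F(v)\geq\frac14\e^{v^2}$ when $v^2\geq1$. If $4\alpha^2\leq\e^{-3}$, it follows that
\begin{equation}\label{upper}
y^2\leq\max(1,2s-3).
\end{equation}
Next, differentiating $P$ and using \eqref{fF}, we find
\begin{equation}\label{poho}
P'=\e^{-2s}\big((4s-2)F(y)-yf(y)\big)\geq2\e^{-2s}F(y)\,(2s-3-y^2).
\end{equation}
By \eqref{upper}, $P$ is nondecreasing on $[2,\infty)$.

We now show that $P$ becomes positive. Since
$$
\int_0^\infty\e^{-2s}s^4(2s-3)\,ds=\frac{15}4-\frac94>0,
$$
we can fix $S\geq2$ such that the integral over $[0,S]$ is positive. On $[0,S]$ we have $|y|\leq\alpha S$, and so $y''=O(\alpha^3)$. Therefore $y'/\alpha\to1$, $y/\alpha\to s$ and $F(y)/\alpha^4\to s^4/4$ as $\alpha\to0$, uniformly on $[0,S]$. Since $P(0)=0$, inequality \eqref{poho} gives
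$$
\liminf_{\alpha\to0}\frac{P(S)}{\alpha^4}\geq\frac12\int_0^S\e^{-2s}s^4(2s-3)\,ds>0.
$$
For small $\alpha$ we thus have $y'>0$ on $[0,S]$ and $\delta:=P(S)>0$. For $s\geq S$ we get $yy'\geq P\geq\delta$, which is \eqref{key}. In particular $y'$ never vanishes, so $y$ is increasing, and it is concave by \eqref{ode}. Hence $y'$ has a limit, which is zero by \eqref{upper}.
\end{proof}

Fix such an $\alpha$ and let $Q(x)=Q^\alpha(x):=y(\log\frac1{|x|})$. These functions are distinct, since $\partial_rQ^\alpha=-\alpha$ on $\partial B_1$. By \eqref{key}, $Q(x)\to\infty$ as $x\to0$. Also $\e^{Q^2/2}\leq\sqrt\e/|x|$ is integrable, so $Q\in\cL(B_1)$. In integrals of radial functions we have
\begin{equation}\label{measure}
f(Q)\,dx=2\pi\,(-y'')\,ds.
\end{equation}
In particular $\|f(Q)\|_1=2\pi\alpha$.

\begin{lem}\label{stat}
The function $u(t)\equiv Q$ is a global solution of \eqref{disc} with $u_0=Q$.
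\end{lem}

\begin{proof}
Let $\varphi\in\cC^2(\overline B_1)$ vanish on $\partial B_1$, and apply Green's formula to $Q$ and $\varphi$ on $\{\e^{-s}<|x|<1\}$. The boundary terms are $O(y'(s)+\e^{-s}y(s))$, which tends to zero as $s\to\infty$. Hence $\int Q\Delta\varphi=-\int f(Q)\varphi$. For $\varphi=\e^{\tau\Delta}\psi$ with $\psi\in\cC_c^\infty(B_1)$, this reads
$$
\frac d{d\tau}\int_{B_1}Q\,\e^{\tau\Delta}\psi\,dx=-\int_{B_1}f(Q)\,\e^{\tau\Delta}\psi\,dx.
$$
Integrating over $(0,t)$ and using the symmetry of $G$, we obtain \eqref{mild}.
\end{proof}

\subsection{Construction of a second solution}
For small $m\geq0$ we have $Q\geq m$ on $\{|x|^2<m\}$, and we define
$$
Q_m:=Q-m\,\mathbf 1_{\{|x|^2<m\}},\qquad D_m:=f(Q)-f(Q_m).
$$
Both functions are nonnegative. The function $D_m$ vanishes for $|x|^2\geq m$ and is nondecreasing in $m$. The point is that lowering $Q$ by $m$ removes much more than $m$ from the mass of the source.

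\begin{lem}\label{loss}
We have $\|D_m\|_1/m\to\infty$ as $m\to0$.
\end{lem}

\begin{proof}
Let $a=\frac12\log\frac1m$, with $m$ so small that $a\geq S$. We use \eqref{shift} and \eqref{measure}, integrate by parts, and apply \eqref{key}:
\begin{align*}
\frac{\|D_m\|_1}{2\pi}&\geq\int_a^\infty(-y'')(1-\e^{-my})\,ds\geq m\int_a^\infty(y')^2\e^{-my}\,ds\\
&\geq m\delta\int_a^\infty\e^{-my}\,\frac{y'}{y}\,ds=m\delta\int_{my(a)}^\infty\e^{-\eta}\,\frac{d\eta}\eta.
\end{align*}
In the second step, the boundary term is positive at $a$ and zero at infinity. Since $my(a)\leq m\sqrt{1+2a}\to0$, the last integral tends to infinity.
\end{proof}

With $c$ as in \eqref{kernel}, fix a small $T\in(0,\frac14]$ such that
\begin{equation}\label{T}
\|D_m\|_1\geq8m/c\qquad\mbox{for }0\leq m\leq T.
\end{equation}
Inequalities between functions of $(t,x)$ are meant below for every $t$ and almost every $x$.

\begin{prop}\label{second}
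Problem \eqref{disc} with $u_0=Q$ has a global solution $u$ such that $0\leq u(t)\leq\overline u(t):=Q_{\min(t,T)}$ for all $t\geq0$.
\end{prop}

\begin{proof}
For measurable $v$ with $0\leq v\leq Q$, set
$$
\Phi(v)(t):=\e^{t\Delta}Q+\int_0^t\e^{(t-\tau)\Delta}f(v(\tau))\,d\tau\geq0.
$$
The map $\Phi$ preserves order, and by Lemma \ref{stat},
\begin{equation}\label{defect}
Q-\Phi(v)(t)=\int_0^t\e^{(t-\tau)\Delta}\big(f(Q)-f(v(\tau))\big)\,d\tau.
\end{equation}
In particular,
$$
W(t):=Q-\Phi(\overline u)(t)=\int_0^t\e^{\sigma\Delta}D_{\min(t-\sigma,T)}\,d\sigma
$$
is nonnegative and nondecreasing in $t$. For $|x|^2<t\leq T$, we keep only $\sigma\in[t/2,t]$ and use \eqref{kernel} and \eqref{T}:
$$
W(t,x)\geq\frac ct\int_0^{t/2}\|D_\tau\|_1\,d\tau\geq\frac8t\int_0^{t/2}\tau\,d\tau=t.
$$
Thus $W(t)\geq Q-\overline u(t)$ for $t\leq T$, and by monotonicity also for $t\geq T$. In other words, $\Phi(\overline u)\leq\overline u$.

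The iterates $\Phi^n(\overline u)$ therefore decrease to a function $u$ with $0\leq u\leq\overline u$. Since $f(Q)\in L^1$, dominated convergence gives $u=\Phi(u)$. As $0\leq f(u)\leq f(Q)$, this identity shows that $u\in\cC([0,\infty);L^1)$ and $u(0)=Q$. Finally, $0\leq u\leq Q$ gives $\|u(t)\|_{\cL}\leq\|Q\|_{\cL}$, and continuity in each $L^p$, $p<\infty$, follows by interpolation.
\end{proof}

\subsection{Non uniqueness and smoothing}

\begin{proof}[Proof of Theorem \ref{Orlicz}]
Lemma \ref{stat} and Proposition \ref{second} give two global solutions with datum $Q$. They differ at every positive time, because $u(t)\leq Q_{\min(t,T)}$.

It remains to bound $u$. Fix $0<m\leq T$, so that $u(\tau)\leq Q_m$ for $\tau\geq m$. Restarting \eqref{mild} at time $m$ and using \eqref{green}, we get for all $t\geq2m$
\begin{align*}
u(t)&\leq\e^{(t-m)\Delta}Q+\int_0^\infty\e^{\sigma\Delta}f(Q_m)\,d\sigma\\
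&\leq\frac{\|Q\|_1}{4\pi m}+\frac1{2\pi}\int_{B_1}f(Q_m)\log\frac1{|z|}\,dz.
\end{align*}
The integrand is bounded on $\{|z|^2\geq m\}$. By \eqref{shift} and \eqref{measure}, the disc $\{|z|^2<m\}$ contributes at most
$$
\int_0^\infty(-y'')\,s\,\e^{-my}\,ds\leq\alpha\,\sup_{s\geq0}\,s\,\e^{-my(s)},
$$
which is finite by \eqref{key}. So $u$ is bounded on $[2m,\infty)\times B_1$, and $m$ is arbitrarily small.
\end{proof}

\begin{rem}
By \eqref{defect}, the function $t\mapsto u((t-\theta)_+)$ is a solution for each $\theta\geq0$. It is bounded at time $t$ exactly when $t>\theta$. Hence each datum $Q^\alpha$ has a continuum of solutions.
\end{rem}

\begin{rem}\label{small}
If $b$ is bounded, \eqref{key} gives $(Q-b)^2\geq\delta\log\frac1{|x|}-C$, and so $\|Q-b\|_{\cL}\geq\sqrt{\delta/2}$. Thus a solution which is bounded for $t>0$ cannot converge to $Q$ in the norm of $\cL$.

The construction in \cite{IJMS} uses the assertion, in Theorem 5.2 there, that $\|Q\|_{\cL(B_r)}\to0$ as $r\to0$. This fails for every distributional solution of $-\Delta Q=f(Q)$ which is unbounded at the origin. Indeed, it would give $f(Q)\in L^2$ near the origin, and $Q$ would be bounded there by elliptic regularity.
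\end{rem}

\end{document}
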